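\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\setlist[enumerate,1]{label={\rm (\roman*)}}
\usepackage{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\sc The Root problem for discontinuous martingales: a splitting and ironing approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Root's embedding yields the continuous martingale with given terminal law whose quadratic variation is least in convex order, and hence the model-free lower bound for options on variance. We study the same problem over all c\`adl\`ag martingales, which is also the problem posed by discrete monitoring. We prove that every log-concave law is the terminal law of a martingale with \emph{deterministic} quadratic variation. When the log-density is concave and then convex, we construct a martingale which is least in convex order. Its quadratic variation is an explicit function of its terminal value, obtained by ironing the squared mean residual life, and its optimality follows from an explicit pathwise subhedge. For arbitrary laws the subhedge is optimal up to universal constants, while an example shows that a least element need not exist. The exact results also hold for the logarithmic realised variance replicated by the log contract.
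\end{abstract}

\section{Introduction}

The Skorokhod embedding problem asks for a stopping time at which Brownian motion has a prescribed law $\mu$. \cite{Root} solved it with the hitting time of a barrier in time--space, and \cite{Rost} showed that this time is least in convex order among the uniformly integrable solutions. After a time change, this says that among the continuous martingales with terminal law $\mu$ there is one whose quadratic variation is least in convex order.

Call prices at one maturity determine $\mu$. Root's solution therefore gives the lowest arbitrage-free price of every convex option on realised variance; see \cite{Dupire}, \cite{CarrLee} and \cite{CoxWang}. \cite{COT} extended the construction and its optimality to finitely many maturities, another approach is due to \cite{BCH}, and \cite{RTT} passed to a continuum of maturities.

All these bounds assume that the price is continuous and is monitored continuously. The realised variance of a traded contract, however, is a sum over trading days. It is thus the quadratic variation of a pure jump martingale, whatever the underlying model. For variance \emph{swaps}, sharp bounds in the presence of jumps were found by \cite{HK} and \cite{Kahale}. For variance \emph{options}, we know of no counterpart to Root's solution. The aim of this paper is to provide one.

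Our first result shows that jumps change the answer completely. A continuous martingale can have deterministic quadratic variation only if $\mu$ is Gaussian. With jumps, this is possible for \emph{every log-concave} $\mu$. For such a law, vanilla prices give no lower bound for variance options other than Jensen's inequality, and Root's bound fails unless $\mu$ is Gaussian.

Our main result solves the problem when one tail is heavier, in the sense that the log-density is concave and then convex. This covers the lognormal, gamma, Weibull, inverse gamma, inverse Gaussian and Pareto laws with finite variance. The solution retains the two main features of Root's:
\begin{itemize}
\item a single martingale minimises the expectation of all convex functions of the quadratic variation simultaneously;
\item the bound is enforced by a semi-static subhedge, which here holds on every path and for every monitoring grid.
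\end{itemize}
No free boundary problem has to be solved. The optimal quadratic variation is the squared mean residual life of $\mu$ at the terminal value, replaced by its average on an initial interval so as to make it monotone.

Some restriction on $\mu$ is unavoidable: we exhibit a law with four atoms for which no least element exists. For an arbitrary law we show that one explicit martingale is least up to a factor $8$. For laws with two log-convex tails we obtain the exact bound at all large strikes.

Several of our tools have a history. The martingale which drifts upwards and jumps down once is that of \cite{DubinsGilat}, and underlies the embedding of \cite{AY}. Martingales with one jump are also the extremal models of \cite{HK}. Our construction for log-concave laws is a variant of the binary splitting of \cite{Dubins}, with a different choice of cutting points, and we follow the conditional law of the terminal value as in \cite{Eldan} and \cite{CoxKallblad}. In the quadratic case, the pathwise inequality rests on Burkholder's function for the weak type inequality; see \cite{Burkholder} and \cite{Osekowski}. Ironing is borrowed from \cite{Myerson}, and the shape analysis of Section~\ref{sec:shape} is in the spirit of \cite{Glaser}. Root barriers for Markov processes with jumps are studied by \cite{GOZ}, but there the process is given and only the stopping time is optimised.

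We do not treat upper bounds or several maturities. Nor do we treat squared log-returns, for which the swap price is itself not determined by $\mu$. Our logarithmic variance is that of \cite{Neuberger} and \cite{Bondarenko}, which agrees with squared log-returns to second order.

Section~\ref{sec:problem} formulates the problem and states the result for log-concave laws. Section~\ref{sec:main} contains the main results. In Section~\ref{sec:peel} we reduce the main construction to a decomposition into log-concave pieces. Section~\ref{sec:shape} relates residual life to the shape of the density. The log-concave case is proved in Section~\ref{sec:logconcave}, and the decomposition in Section~\ref{sec:general}. The optimality results, and those for general laws, are proved in the appendices.

\vspace{5mm}
\noindent{\bf Notation and Standing Assumptions:}
Processes are c\`adl\`ag and indexed by $[0,1]$, with $X_{0-}=X_0$, and filtrations satisfy the usual conditions. We fix $\gamma\in\re$ and set
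\[
h(x):=\int_0^x e^{\gamma y}\,dy,\qquad D(x):=2\int_0^x h(y)\,dy .
\]
For $\gamma=0$ we have $h(x)=x$ and $D(x)=x^2$, and the reader may keep this case in mind. For $\gamma=1$, the variable $x$ is a log-price and $D(x)=2(e^x-1-x)$. The reflection $x\mapsto-x$ exchanges $\gamma$ and $-\gamma$, so every statement has a mirror image. Note that $D(x-c)$ is a strictly convex function of $h(x)$.

Measures $\rho$ on $\re$ are finite, have mass $|\rho|>0$, and satisfy $\int D\,d\rho<\infty$. The \emph{centre} $m(\rho)$ and the \emph{variance} $v(\rho)$ are defined by
\[
h(m(\rho))=\frac1{|\rho|}\int h\,d\rho,\qquad v(\rho)=\frac1{|\rho|}\int D(x-m(\rho))\,\rho(dx).
\]
A direct computation gives, with $\Delta_c(x):=2(h(-x)-h(-c))$,
\begin{equation}\label{eq:three}
D(y-x)-D(y-c)+D(x-c)=\Delta_c(x)\,(h(y)-h(x)),
\end{equation}
and consequently
\begin{equation}\label{eq:huygens}
\frac1{|\rho|}\int D(x-c)\,\rho(dx)=v(\rho)+D(m(\rho)-c),\qquad c\in\re .
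\end{equation}

With each $K>0$ we associate $\ell,\ell',s>0$ by
\begin{equation}\label{eq:ell}
D(-\ell)=D(\ell')=K,\qquad s=-h(-\ell).
\end{equation}
For $\gamma=0$ all three equal $\sqrt K$. The map $K\mapsto s$ is an increasing bijection onto $\{s>0:\gamma s<1\}$. A measure with density proportional to $e^{-x/s}\1_{\{x>a\}}$ is called \emph{exponential with scale $s$}. It has centre $a+\ell$ and variance $K$. Finally, $\Lc$ is the set consisting of the probability measures with a log-concave density and of the Dirac masses. It is weakly closed.

\section{The Root problem with jumps}\label{sec:problem}

\subsection{Definitions}

\begin{definition}
Let $\mu$ be a probability measure and $x_0:=m(\mu)$. A \emph{model} for $\mu$ is a process $X$ such that $h(X)$ is a martingale, $X_0=x_0$ and $X_1\sim\mu$. We write $\M(\mu)$ for the collection of models. The \emph{realised variance} of $X$ is
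\[
Q_t:=\langle X^c\rangle_t+\sum_{u\le t}D(X_u-X_{u-}),
\]
where $X^c$ is the continuous martingale part of $X$.
\end{definition}

Thus $Q=[X]$ when $\gamma=0$. By It\^o's formula and \eqref{eq:three}, for every $c\in\re$,
\begin{equation}\label{eq:N}
N^c_t:=Q_t-D(X_t-c)=N_0^c+\int_0^t\Delta_c(X_{u-})\,dh(X_u).
\end{equation}
The process $D(X-c)$ is a non-negative submartingale with integrable terminal value. Localisation then shows that $Q_1$ is integrable and that $N^c$ is a martingale. In particular,
\begin{equation}\label{eq:mean}
\e[Q_1]=v(\mu)\qquad\text{for all }X\in\M(\mu).
\end{equation}
The \emph{Root problem} is to minimise $\e[f(Q_1)]$ over $\M(\mu)$ for convex $f$.

\begin{remark}[Discrete monitoring]
Sampling a model on a grid $0=t_0<\dots<t_n=1$ gives a piecewise constant model, whose realised variance is $\sum_iD(X_{t_{i+1}}-X_{t_i})$. Lower bounds over $\M(\mu)$ therefore hold for every grid. By \eqref{eq:three} and \eqref{eq:N}, these sums converge to $Q_1$ in probability as the mesh vanishes. By \eqref{eq:mean} they also converge in $L^1$. Hence $\inf_{\M(\mu)}\e[(Q_1-K)^+]$ is the limit of the sharp bounds for discretely monitored calls.
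\end{remark}

\subsection{Models with a single jump}

Let $\rho$ be a probability measure with right-continuous quantile function $F^{-1}$. Let $U$ be uniform on $(0,1)$, and let $B(u)$ be the centre of the law of $F^{-1}(U)$ given $U>u$. The \emph{upward model} for $\rho$ is
\[
X_t:=B(t)\1_{\{t<U\}}+F^{-1}(U)\1_{\{t\ge U\}}.
\]
It belongs to $\M(\rho)$, because $h(X_t)$ is the conditional expectation of $h(X_1)$ given $U\wedge t$. Since $B$ is continuous and monotone,
\[
Q_1=D\big(F^{-1}(U)-B(U)\big).
\]
The mirror image of this process is the \emph{downward model}.

For a measure $\rho$ and $y$ such that $\rho(y,\infty)>0$, put
\[
b(y):=m\big(\rho|_{(y,\infty)}\big),\qquad g(y):=D(y-b(y)).
\]
For $\gamma=0$, $g$ is the squared mean residual life. If $\rho$ has no atoms, the upward model has $Q_1=g(X_1)$. Applying \eqref{eq:mean} to $\rho$ and to its restrictions, we get
\begin{equation}\label{eq:AY}
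\int g\,d\rho=|\rho|\,v(\rho),\qquad
\int_{(y,\infty)}g\,d\rho=\int_{(y,\infty)}D(x-b(y))\,\rho(dx).
\end{equation}
For an exponential law $g$ is constant, so the upward model has deterministic realised variance.

\subsection{Deterministic realised variance}

\begin{theorem}\label{thm:logconcave}
For every log-concave $\mu$ there is $X\in\M(\mu)$ with $Q_1=v(\mu)$ a.s. Consequently $\min_{\M(\mu)}\e[f(Q_1)]=f(v(\mu))$ for every convex $f$.
\end{theorem}

A continuous model satisfies $X_1=x_0+W_{Q_1}-\gamma Q_1/2$ for a Brownian motion $W$. So if $\mu$ is log-concave but not Gaussian, Root's bound for the call struck at $v(\mu)$ is strictly positive, whereas the true bound is zero.

\section{Least realised variance: main results}\label{sec:main}

\subsection{Ironing and the extremal model}

\begin{definition}
A probability measure $\mu$ has \emph{one inflection} if it has a density $p$ with the following properties for some $z_0\in\re$. The function $\log p$ is finite and convex on $(z_0,\infty)$. Either $p=0$ on $(-\infty,z_0)$, or $\log p$ is concave on $(-\infty,z_0]$ and is finite and continuous at $z_0$.
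\end{definition}

Laws with a heavy left tail are covered by reflection. Let $\mu$ have one inflection, let $a\ge-\infty$ be the left end of its support, and let $b,g$ be the functions associated with $\mu$. Define
\begin{equation}\label{eq:G}
G(y):=\int_{(a,y)}\big(g(x)-g(y)\big)\,\mu(dx),\qquad y_*:=\inf\{y>a:G(y)<0\}\in[a,\infty].
\end{equation}
If $y_*>a$, let $K_*$ be the $\mu$-average of $g$ over $(a,y_*)$. The \emph{ironed} function is
\[
g_*(y):=K_*\quad\text{for }a<y\le y_*,\qquad g_*(y):=g(y)\quad\text{for }y>y_* .
\]

\begin{theorem}\label{thm:main}
Let $\mu$ have one inflection. Then there is $X^*\in\M(\mu)$ whose realised variance is $g_*(X_1^*)$ a.s.
\end{theorem}

The model $X^*$ first drifts without accumulating any variance. On $\{X_1^*>y_*\}$ it then jumps once and stops. On the complement it jumps to the centre of a random log-concave law, which it embeds by means of Theorem~\ref{thm:logconcave}.

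\subsection{Optimality}

\begin{theorem}\label{thm:optimal}
Let $\mu$ have one inflection. Then for every convex $f$,
\[
\min_{X\in\M(\mu)}\e[f(Q_1)]=\int f(g_*(y))\,\mu(dy),
\]
and the minimum is attained by $X^*$.
\end{theorem}

For instance, take $\gamma=0$ and $\mu(y,\infty)=y^{-\alpha}$ for $y\ge1$, with $\alpha>2$. Then the least quadratic variation is $X_1^2/(\alpha-1)^2$.

The lower bound comes from a pathwise inequality valid for every $\mu$. Fix $K>0$. Call a pair $-\infty\le y_1\le y_2\le\infty$ \emph{feasible} if
\[
c_1:=y_1-\ell'\ \le\ x_0\ \le\ c_2:=y_2+\ell .
\]
With the convention $D(\pm\infty)=\infty$, set
\begin{align*}
\Lambda(x)&:=\big(D(x-c_1)-K\big)\1_{\{x<y_1\}}+\big(D(x-c_2)-K\big)\1_{\{x>y_2\}},\\
\delta(x)&:=\min\{D(x-c_1),D(x-c_2)\},\\
\tau&:=\inf\{t:\ X_t\notin(c_1,c_2)\ \text{ or }\ Q_t\ge\delta(X_t)\}.
\end{align*}
On $\{\tau\le1\}$, let $c\in\{c_1,c_2\}$ attain the minimum in $\delta(X_\tau)$.

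\begin{lemma}\label{lem:pathwise}
For every feasible pair and every semimartingale $X$ started at $x_0$, and in particular for every piecewise constant path,
\begin{equation}\label{eq:pathwise}
(Q_1-K)^+\ \ge\ \Lambda(X_1)+\1_{\{\tau\le1\}}\int_{(\tau,1]}\Delta_c(X_{t-})\,dh(X_t).
\end{equation}
Hence every $X\in\M(\mu)$ satisfies
\[
\e[(Q_1-K)^+]\ \ge\ L(K):=\max\Big\{v(\mu)-K,\ \sup_{(y_1,y_2)\text{ feasible}}\int\Lambda\,d\mu\Big\}.
\]
\end{lemma}

The subhedge consists of the European claim $\Lambda$ and, from time $\tau$ on, the trading strategy of a variance swap. The lemma and Theorem~\ref{thm:optimal} are proved in Appendix~\ref{app:opt}.

\subsection{General laws}

\begin{theorem}\label{thm:general}
\begin{enumerate}
\item Suppose that $\mu$ has a positive log-convex density on $(-\infty,-y_0)$ and on $(y_0,\infty)$ for some $y_0$. Then one model satisfies $\e[(Q_1-K)^+]=L(K)$ for all sufficiently large $K$.
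\item Let $\gamma=0$ and let $\mu$ be arbitrary. There is a model whose realised variance $Q^\circ_1$ satisfies
\[
\e[(Q_1^\circ-8K)^+]\le2L(K)\qquad\text{for all }K>0 .
\]
In particular, $\e[f(Q_1^\circ)]\le\e[f(8Q_1)]$ for every $X\in\M(\mu)$ and every non-decreasing convex $f$.
\item Let $\gamma=0$ and $\mu=\frac1{32}(\delta_{-9}+\delta_9)+\frac{15}{32}(\delta_{-1}+\delta_1)$. Then no model has least realised variance in convex order.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:general}.

\section{The peeling step}\label{sec:peel}

We now reduce Theorem~\ref{thm:main} to a decomposition into log-concave pieces. Densities will be written as $r(x)e^{-x/s}$, and are identified when they agree almost everywhere.

\begin{definition}\label{def:adm}
A function $r\ge0$ is \emph{admissible} if there is $z\in(-\infty,\infty]$ such that $r$ is log-concave and non-decreasing on $(-\infty,z)$, is non-increasing on $(z,\infty)$, and, when $z<\infty$, satisfies $r(z-)=0$ or $r(z+)\le r(z-)$.
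\end{definition}

\begin{lemma}\label{lem:iron}
Let $\mu$ have one inflection. Then $g_*$ is continuous and non-decreasing, and $\int g_*\,d\mu=v(\mu)$.

Suppose that $y_*>a$, and let $s$ be associated with $K_*$. Let $\tilde\mu$ be obtained from $\mu$ by replacing $\mu|_{(y_*,\infty)}$ with the exponential measure on $(y_*,\infty)$ of scale $s$ and of the same mass; if $y_*=\infty$, let $\tilde\mu=\mu$. Then the two tails have the same centre, $v(\tilde\mu)=K_*$, and $\tilde\mu$ has density $\tilde r(x)e^{-x/s}$ with $\tilde r$ admissible.
\end{lemma}

\begin{prop}\label{prop:peel}
Let $\rho$ be a probability measure with $v(\rho)=K$ and density $r(x)e^{-x/s}$, where $s$ is associated with $K$ and $r$ is admissible. Suppose that $r$ is a positive constant on $(y_*,\infty)$ for some $y_*\in(-\infty,\infty]$, and put $u_*:=\rho(-\infty,y_*]$. Then there are a uniform variable $U$ on $(0,1)$ and a random $\nu\in\Lc$, defined on $\{U\le u_*\}$, such that
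\begin{equation}\label{eq:peel}
\e\big[\nu\1_{\{U\le u_*\}}\big]=\rho|_{(-\infty,y_*]},\qquad
\int D(x-B(U))\,\nu(dx)=K\ \text{ a.s.\ on }\{U\le u_*\}.
\end{equation}
Here $B$ is defined, for $u\le u_*$ and $u<1$, by
\begin{equation}\label{eq:B}
(1-u)\,h(B(u))=\e\big[\nu(h)\1_{\{u<U\le u_*\}}\big]+\int_{(y_*,\infty)}h\,d\rho .
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $y_*=a$, use the upward model. Otherwise apply Proposition~\ref{prop:peel} to $\tilde\mu$. On $\{U>u_*\}$, let $\nu$ be the Dirac mass at the $U$-quantile of $\mu$. Then $\e[\nu]=\mu$. Define $B$ on $[0,1)$ by
\[
h(B(u))=\e[\nu(h)\mid U>u].
\]
This agrees with \eqref{eq:B}, because the tails of $\mu$ and $\tilde\mu$ have the same mass and centre. The function $B$ is locally absolutely continuous and $B(0)=x_0$.

For $t\le\frac12$ put
\[
X^*_t:=B(2t)\1_{\{2t<U\}}+m(\nu)\1_{\{2t\ge U\}}.
\]
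Then $h(X^*)$ is a martingale in the filtration which reveals $(U,\nu)$ at time $U/2$. On $[\frac12,1]$, conditionally on $(U,\nu)$, run the model of Theorem~\ref{thm:logconcave} for $\nu$ at double speed. Its construction in Section~\ref{sec:logconcave} is Borel in $\nu$, and it is constant when $\nu$ is a Dirac mass.

We obtain $X^*\in\M(\mu)$, and by \eqref{eq:huygens},
\[
Q_1=D(m(\nu)-B(U))+v(\nu)=\int D(x-B(U))\,\nu(dx).
\]
This equals $K_*$ on $\{U\le u_*\}$, which is a.s.\ the event $\{X_1^*\le y_*\}$. On the complement it equals $g(X_1^*)$.
\end{proof}

It remains to prove Lemma~\ref{lem:iron}, Theorem~\ref{thm:logconcave} and Proposition~\ref{prop:peel}. This is done in the next three sections.

\section{Residual life and the shape of the density}\label{sec:shape}

Let $K,\ell,s$ be as in \eqref{eq:ell}, and let $\rho$ have density $p(x)=r(x)e^{-x/s}$. Write $\bar F(y):=\rho(y,\infty)$ and
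\[
A(y):=\bar F(y)-sp(y)=\int_y^\infty\big(r(x)-r(y)\big)e^{-x/s}\,dx,\qquad
\Phi(y):=\int_y^\infty e^{\gamma x}A(x)\,dx .
\]
The function $A$ is non-increasing on any interval where $r$ is non-decreasing, and non-decreasing on any interval where $r$ is non-increasing.

When $\bar F(y)>0$, Fubini's theorem and the relation $e^{\gamma x}=1+\gamma h(x)$ give
\[
\Phi(y)=\bar F(y)\big(h(b(y))-h(y)-se^{\gamma b(y)}\big)
=\bar F(y)\,e^{\gamma b(y)}\big(h(-\ell)-h(y-b(y))\big).
\]
Therefore
\begin{equation}\label{eq:sign}
\Phi(y),\quad b(y)-y-\ell\quad\text{and}\quad g(y)-K\quad\text{have the same sign.}
\end{equation}

\begin{lemma}\label{lem:shape}
\begin{enumerate}
\item If $r$ is non-increasing on $(y,\infty)$ and $\bar F(y)>0$, then $b(y)\le y+\ell$.
\item If $v(\rho)=K$ and $r$ is non-decreasing, then $\rho$ is exponential with scale $s$.
\item If $v(\rho)=K$ and $r$ is non-decreasing and then non-increasing, then $\rho$ is exponential with scale $s$ or charges $(-\infty,m(\rho)-\ell)$.
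\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $A\le0$ on $(y,\infty)$, and \eqref{eq:sign} applies.

In (ii) and (iii) the support of $\rho$ is an interval. Suppose that $\Phi$ does not change sign on it. Then \eqref{eq:AY} and \eqref{eq:sign} force $\Phi=0$ there. Hence $\bar F=sp$ a.e.\ on the support, and $\rho$ is exponential with scale $s$. This proves (ii), where $A\ge0$.

In (iii), $A$ is non-increasing to the left of the mode of $r$ and non-positive to its right. So $\Phi$ is first non-increasing and then non-decreasing, with limit $0$. If $\rho$ does not charge $(-\infty,m(\rho)-\ell)$, then $b(m(\rho)-\ell)=m(\rho)$, and so $\Phi(m(\rho)-\ell)=0$. It follows that $\Phi\le0$ on the support, and $\rho$ is again exponential.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:iron}]
The functions $g$, $G$ and $A$ are continuous on $(a,\infty)$.

{\bf 1.} Take any $K>0$. On $(a,\infty)$, the function $r$ is successively non-decreasing, non-increasing and non-decreasing, where some of these stretches may be empty. So $A$ is non-increasing on the first stretch, non-decreasing on the second, and non-negative on the third. Thus $\{A<0\}$ is an interval.

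The function $\Phi$ is non-increasing before this interval and increasing on it. After it, $\Phi$ is non-increasing with limit $0$. Hence $\{g<K\}=\{\Phi<0\}$ is an interval. As $K$ is arbitrary, $g$ is quasi-convex.

If $G(y)<0$, then $g(x)<g(y)$ for some $x<y$, so $g$ is non-decreasing on $[y,\infty)$. Therefore $g$ is non-decreasing on $(y_*,\infty)$. If $a<y_*<\infty$, then $G(y_*)=0$, that is $g(y_*)=K_*$. Together with \eqref{eq:AY}, this gives the assertions about $g_*$. From now on we take $K=K_*$.

{\bf 2.} Suppose that $a<y_*<\infty$. Since $g(y_*)=K_*$, we have $b(y_*)=y_*+\ell$, so the two tails have the same centre. The function $g$ of $\tilde\mu$ then coincides with that of $\mu$ on $(a,y_*)$, and equals $K_*$ afterwards. By \eqref{eq:AY}, $v(\tilde\mu)=K_*$.

We have $\Phi(y_*)=0$ and $\Phi\ge0$ on $[y_*,\infty)$, so $A(y_*)\le0$. This says that the constant value $\bar F(y_*)e^{y_*/s}/s$ of $\tilde r$ on $(y_*,\infty)$ is at most $r(y_*)$. It also implies that $r(x)\le r(y_*)$ for some $x>y_*$. If $y_*>z_0$, the convexity of $\log r$ then shows that $r$ is non-increasing on $(z_0,y_*]$. As $r$ is log-concave to the left of $z_0$, the function $\tilde r$ is admissible.

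{\bf 3.} Suppose that $y_*=\infty$. Then $K_*=v(\mu)$, and $G\ge0$ gives $\limsup_{y\to\infty}g(y)\le K_*$. Assume that $r$ is not non-increasing on $(z_0,\infty)$. By convexity, $\log r$ then eventually has a slope bounded below by a positive constant. So $p(x)e^{x/s'}$ is eventually increasing for the scale $s'$ associated with some $K'>K_*$. By \eqref{eq:sign}, $g>K'$ eventually, which is a contradiction. Hence $r$ is admissible.
\end{proof}

\section{Log-concave measures}\label{sec:logconcave}

\begin{proof}[Proof of Theorem~\ref{thm:logconcave}]
{\bf 1. One cut.} Let $\rho$ be log-concave, and neither exponential nor the reflection of an exponential measure. Put $m=m(\rho)$ and $K=v(\rho)$. The function $q:=D(\cdot-m)-K$ satisfies $\int q\,d\rho=0$. It is negative on $(m-\ell,m+\ell')$ and positive outside the closure of this interval.

By Lemma~\ref{lem:shape}(iii) and its mirror image, $\rho$ charges both $(-\infty,m-\ell)$ and $(m+\ell',\infty)$. The map $y\mapsto\int_{(y,\infty)}q\,d\rho$ is therefore negative at $m-\ell$, positive at $m+\ell'$, and continuous and strictly increasing in between. We call its zero in $(m-\ell,m+\ell')$ the \emph{cut} of $\rho$.

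Let $\rho'$ be the restriction of $\rho$ to either side of the cut. Then $\rho'$ is log-concave and $\int q\,d\rho'=0$. By \eqref{eq:huygens},
\begin{equation}\label{eq:cut}
D(m(\rho')-m(\rho))+v(\rho')=v(\rho).
\end{equation}

{\bf 2. Iteration.} Let $Y\sim\mu$ and $J_0:=\re$. Given the interval $J_n\ni Y$, put $\rho_n:=\mu|_{J_n}$. If $\rho_n$ is exponential or reflected exponential, set $J_{n+1}:=J_n$. Otherwise divide $J_n$ at the cut of $\rho_n$, and let $J_{n+1}$ be the part containing $Y$.

With $m_n:=m(\rho_n)$, the sequence $h(m_n)=\e[h(Y)\mid J_0,\dots,J_n]$ is a martingale. By \eqref{eq:cut},
\begin{equation}\label{eq:sum}
\sum_{j<n}D(m_{j+1}-m_j)+v(\rho_n)=v(\mu).
\end{equation}

Let $J:=\bigcap_nJ_n$. Almost surely $Y$ lies in the interior of the support of $\mu$. So if $\mu(J)=0$, then $J=\{Y\}$, $m_n\to Y$ and $v(\rho_n)\to0$.

If $\mu(J)>0$, then $m_n$ and $v(\rho_n)$ converge to the centre $m$ and the variance $K$ of $\mu|_J$. We claim that $\mu|_J$ is exponential or reflected exponential. This is clear if there are finitely many cuts. Otherwise the cuts, none of which is interior to $J$, have a limit point in $[m-\ell,m+\ell']$. So $\mu|_J$ fails to charge one of $(-\infty,m-\ell)$ and $(m+\ell',\infty)$, and the claim follows from Lemma~\ref{lem:shape}(iii) or its mirror image.

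{\bf 3. The model.} Let $X_t:=m_n$ for $t\in[\frac12-2^{-n-1},\frac12-2^{-n-2})$, $n\ge0$, and let $X_{1/2}:=\lim_n m_n$. If $\mu(J)=0$, keep $X$ constant after time $\frac12$.

There are at most countably many possible intervals $J$ of positive mass. Given such a $J$, the law of $Y$ is the normalisation of $\mu|_J$. We run the upward or downward model for this law on $[\frac12,1]$, according to its orientation. This adds exactly $v(\mu|_J)$ to the realised variance.

In both cases, letting $n\to\infty$ in \eqref{eq:sum} gives $Q_1=v(\mu)$. The last assertion of the theorem follows from \eqref{eq:mean} and Jensen's inequality.
\end{proof}

\section{The general case}\label{sec:general}

In this section we prove Proposition~\ref{prop:peel}, and we keep its notation. We shall remove small pieces from $\rho$, each almost log-concave, in such a way that the variance of the remainder stays equal to $K$.

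Let $\Cc$ be the set of measures which have variance $K$, coincide with $\rho$ on $(y_*,\infty)$, and have density
\[
\min\{r(x),e^{H(x)}\}\,e^{-x/s},
\]
where $H:\re\to[-\infty,\infty)$ is concave and non-decreasing, or $H\equiv\infty$. An infimum of such functions $H$ is again of this form. By dominated convergence, a non-zero decreasing limit of elements of $\Cc$ therefore belongs to $\Cc$.

The function $\min\{r,e^H\}$ is admissible. Indeed, let $z$ be as in Definition~\ref{def:adm}. By monotonicity there is $z'\in[z,\infty]$ such that $e^H\le r$ on $(z,z')$ and $r\le e^H$ on $(z',\infty)$, and the definition is satisfied with $z'$ in place of $z$.

\begin{lemma}\label{lem:local}
Let $\pi\in\Cc$ not be log-concave, and let $\eps>0$. Then there is $\pi'\in\Cc$ with $\pi'\le\pi$ and $\pi'\neq\pi$ such that $\nu:=(\pi-\pi')/|\pi-\pi'|$ is within Prokhorov distance $\eps$ of $\Lc$, and
\[
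\Big|\int D(x-c)\,\nu(dx)-K\Big|\le\eps\qquad\text{for all $c$ between $m(\pi)$ and $m(\pi')$}.
\]
\end{lemma}

\begin{proof}
Write the density of $\pi$ as $e^{\varphi(x)-x/s}$, and put $m:=m(\pi)$ and $q:=D(\cdot-m)-K$.

{\bf 1. The shape of $\varphi$.} By Lemma~\ref{lem:shape}(iii), $\pi$ charges $(-\infty,m-\ell)$. So the centre of $\pi|_{(m-\ell,\infty)}$ exceeds $m$. By Lemma~\ref{lem:shape}(i), $\varphi$ is not non-increasing on $(m-\ell,\infty)$. These two facts exclude the first alternative at the point $z$ in Definition~\ref{def:adm}.

Since $\pi$ is not log-concave, we may then choose a version of $\varphi$ with the following properties. It attains its maximum exactly on a compact interval $[z_1,z]$, where $z_1>m-\ell$. It is concave on $(-\infty,z]$, left-continuous at $z$, and non-increasing on $[z,\infty)$. Moreover $\pi(z,\infty)>0$. If $y_*<\infty$, then $\varphi$ is constant on $(y_*,\infty)$, and so $z\le y_*$ and $\varphi(y_*+)<\varphi(z)$.

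{\bf 2. A family of pieces.} For $(\theta,\lambda)\in[0,1]^2$ and $\alpha\in\re$, let
\[
H(x):=(1-\theta)\,\varphi(x\wedge z)+\lambda x+\alpha ,
\]
with $0\cdot(-\infty)=0$. This function is concave and non-decreasing. Let $\pi'$ have density $e^{\min\{\varphi,H\}-x/s}$. The density of $\pi-\pi'$ is
\[
k(x)=\big(e^{\varphi(x)}-e^{H(x)}\big)^+e^{-x/s}.
\]

On $[z,\infty)$ the function $k$ is non-increasing. On $(-\infty,z]$ it is log-concave. Indeed, on its support $k=e^{H-x/s}(e^{\varphi-H}-1)$, the function $\varphi-H=\theta\varphi-\lambda x-\alpha$ is concave there, and $t\mapsto\log(e^t-1)$ is concave and increasing.

The integral of $k$ is continuous in $(\theta,\lambda,\alpha)$. As $\alpha$ increases it decreases from $|\pi|$ to $0$, strictly so while it is positive. For small $\eta>0$ we may thus choose $\alpha$, continuously in $(\theta,\lambda)$, so that $\int k=\eta$. Put $\nu(dx):=k(x)\,dx/\eta$.

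Let $x_1\ge z$ satisfy $\varphi(x_1+)<\varphi(z)$. If $k$ does not vanish on $(x_1,\infty)$, then $H\le\varphi(x_1+)$ on $(-\infty,z]$, and so
\[
\eta\ge\int_{-\infty}^z\big(e^{\varphi(x)}-e^{\varphi(x_1+)}\big)^+e^{-x/s}\,dx>0 .
\]
The right-hand side does not depend on the parameters. Hence, for any $\kappa\in(0,1)$ and all sufficiently small $\eta$, the function $k$ vanishes on $(z+\kappa,\infty)$ and on $(y_*,\infty)$, for all $(\theta,\lambda)$.

{\bf 3. The pieces are almost log-concave.} If $\nu(-\infty,z]=0$, then $\nu$ is within $\kappa$ of $\delta_z$. Otherwise let $f$ be the density of $\nu$ conditioned on $(-\infty,z]$. It is log-concave, and $\nu(z,\infty)\le\kappa f(z)$.

If $f(z)\le\kappa^{-1/2}$, then $\nu$ is within $\sqrt\kappa$ of $f\,dx$ in total variation. Suppose that $f(z)>\kappa^{-1/2}$. The distribution function of $f$ is log-concave, so it is at most $e^{-f(z)(z-x)}$ at each $x\le z$. Hence $\int|x-z|\,\nu(dx)\le2\sqrt\kappa$. In every case, the distance from $\nu$ to $\Lc$ tends to $0$ with $\eta$, uniformly in $(\theta,\lambda)$.

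{\bf 4. Restoring the variance.} Put $m':=m(\pi')$. From \eqref{eq:huygens} and $\int q\,d\pi=0$ we get
\begin{equation}\label{eq:var}
|\pi'|\,\big(v(\pi')-K\big)=-\eta\int q\,d\nu-|\pi'|\,D(m'-m).
\end{equation}
We also have $|\pi'|\,(h(m')-h(m))=-\eta\,(h(m(\nu))-h(m))$. If $\int q\,d\nu\le0$, then $m(\nu)\in[m-\ell,m+\ell']$ by \eqref{eq:huygens}. In that case
\begin{equation}\label{eq:small}
m'-m=O(\eta)\quad\text{and}\quad D(m'-m)=O(\eta^2),
\end{equation}
uniformly in $(\theta,\lambda)$.

First take $(\theta,\lambda)=(0,1)$. Then $k$ vanishes on $(-\alpha,\infty)$. For small $\eta$ we have $-\alpha\le m-\ell$, because otherwise
\[
\eta\ge\int_{(-\infty,m-\ell)}\big(1-e^{x-m+\ell}\big)\,\pi(dx)>0 .
\]
So $\int q\,d\nu>0$, and $v(\pi')<K$ by \eqref{eq:var}.

Next we find $(\theta,\lambda)$ for which $\limsup_{\eta\to0}\int q\,d\nu<0$. There are two cases.
\begin{itemize}
\item If $z<m+\ell'$, take $(\theta,\lambda)=(1,0)$. Then $\nu$ is carried by $\{\varphi>\alpha\}$. As $\eta\to0$, this set shrinks to $[z_1,z]\subset(m-\ell,m+\ell')$, on which $q<0$.
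\item If $z\ge m+\ell'$, take $(\theta,\lambda)=(0,0)$. On $(-\infty,z]$, $k$ is $1-e^\alpha$ times the density of $\pi$. To the right of $z$ it is at most $k(z)$, and it vanishes beyond $z+\kappa$. So $\int q\,d\nu$ converges to the $\pi$-average of $q$ over $(-\infty,z]$. This average is negative, because $\int_{(z,\infty)}q\,d\pi>0$.
\end{itemize}
For these parameters, \eqref{eq:var} and \eqref{eq:small} give $v(\pi')>K$ when $\eta$ is small.

Since $v(\pi')$ is continuous in $(\theta,\lambda)$, for each small $\eta$ there are parameters with $v(\pi')=K$. Then $\pi'\in\Cc$. By \eqref{eq:var} we have $\int q\,d\nu\le0$. So \eqref{eq:small} holds, and \eqref{eq:var} gives $\int q\,d\nu=O(\eta)$. As $m(\nu)$ stays bounded, \eqref{eq:huygens} yields $\int D(x-c)\,\nu(dx)=K+O(\eta)$ for $c$ between $m$ and $m'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:peel}]
We may assume that $u_*>0$.

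{\bf 1. Approximate decompositions.} Fix $\eps\in(0,1)$. A \emph{peeling of length} $u_0\in[0,u_*]$ is a Borel family $(\nu_u)_{u<u_0}$ of probability measures on $(-\infty,y_*]$ with the following properties:
\begin{itemize}
\item $\pi_u:=\rho-\int_0^u\nu_t\,dt$ is non-negative for $u\le u_0$, and $\pi_{u_0}\in\Cc$ unless $u_0=u_*$;
\item for each $u<u_0$, the measure $\nu_u$ is within $\eps$ of $\Lc$, and
\[
\Big|\int D(x-m(\pi_u))\,\nu_u(dx)-K\Big|\le\eps .
\]
\end{itemize}
The empty family is a peeling. The union of a chain of peelings, ordered by extension, is a peeling, because $\Cc$ is stable under non-zero decreasing limits. By Zorn's lemma there is a maximal peeling.

Suppose that its length $u_0$ is less than $u_*$, and put $\pi:=\pi_{u_0}$. We extend it in each of three cases.
\begin{itemize}
\item If $\pi$ is not log-concave, take $\pi'$ and $\nu$ from Lemma~\ref{lem:local}, and set $\nu_u:=\nu$ for $u_0\le u<u_0+|\pi-\pi'|$. Each $\pi_u$ is then a convex combination of $\pi$ and $\pi'$, so $m(\pi_u)$ lies between their centres.
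\item If $\pi$ is log-concave and $y_*=\infty$, set $\nu_u:=\pi/|\pi|$ for $u_0\le u<1$.
\item If $\pi$ is log-concave and $y_*<\infty$, then its density times $e^{x/s}$ is log-concave and eventually a positive constant, hence non-decreasing. By Lemma~\ref{lem:shape}(ii), $\pi$ is exponential with scale $s$. For $u_0\le u<u_*$, let $\nu_u$ be the Dirac mass at the point $y$ such that $\pi(-\infty,y]=u-u_0$. Then $\pi_u$ is exponential on $(y,\infty)$, and $D(y-m(\pi_u))=K$.
\end{itemize}
This contradicts maximality. So there is a peeling of length $u_*$, and by comparing masses, $\int_0^{u_*}\nu_u\,du=\rho|_{(-\infty,y_*]}$.

{\bf 2. The limit.} Let $\mathcal P$ be the Polish space of probability measures with $\nu(D)<\infty$, in which convergence is tested against continuous functions $f=O(1+D)$. Let $\Pi_\eps$ be the image of Lebesgue measure on $(0,u_*)$ under $u\mapsto(u,\nu_u)\in[0,u_*]\times\mathcal P$.

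Choose a convex, increasing and superlinear $\Theta\ge0$ with $\rho(\Theta(D))<\infty$. Then
\[
\int\nu(\Theta(D))\,d\Pi_\eps\le\rho(\Theta(D)).
\]
The sublevel sets of $\nu\mapsto\nu(\Theta(D))$ are compact in $\mathcal P$, so $(\Pi_\eps)$ is tight. By Jensen's inequality, $\nu(f)$ is uniformly integrable under $(\Pi_\eps)$ for each continuous $f=O(1+D)$.

Let $\Pi$ be a weak limit along a sequence $\eps\to0$, and let it be the law of $(U,\nu)$ on $\{U\le u_*\}$. Its first marginal is Lebesgue measure. The first identity in \eqref{eq:peel} holds by uniform integrability, and $\nu\in\Lc$ a.s.\ because $\Lc$ is closed.

The function $B_\eps(u):=m(\pi_u)$ satisfies \eqref{eq:B} with $\Pi_\eps$ in place of $\Pi$. By uniform integrability, $B_\eps\to B$ uniformly on $[0,u_1]$ whenever $u_1\le u_*$ and $u_1<1$. For $u<u_1$, the bound $\int D(x-B_\eps(u))\,\nu_u(dx)\le K+1$ keeps $m(\nu_u)$ in a fixed compact set. By \eqref{eq:huygens}, the continuous function
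\[
(u,\nu)\longmapsto\int D(x-B(u))\,\nu(dx)-K
\]
therefore has an essential supremum norm on $\{u<u_1\}$, under $\Pi_\eps$, which tends to $0$. So it vanishes $\Pi$-a.e., which is the second identity in \eqref{eq:peel}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\appendix

\section{Proofs of the optimality results}\label{app:opt}

\begin{proof}[Proof of Lemma~\ref{lem:pathwise}]
By \eqref{eq:ell}, we have $\delta=\Lambda+K$ outside $[y_1,y_2]$, while $\delta\ge K$ and $\Lambda=0$ on $[y_1,y_2]$. Also $\Lambda\le0$ on $(c_1,c_2)$. Hence, for all $q\ge0$,
\begin{align}
(q-K)^+-\Lambda(x)&\ge q-\delta(x) &&\text{for }x\in\re,\label{eq:a}\\
(q-K)^+-\Lambda(x)&\ge0 &&\text{for }x\in(c_1,c_2).\label{eq:b}
\end{align}
If $\tau=\infty$, then $X_1\in(c_1,c_2)$, and \eqref{eq:pathwise} follows from \eqref{eq:b}.

Suppose that $\tau\le1$. We claim that $Q_\tau\ge\delta(X_\tau)$. If $X_\tau\in(c_1,c_2)$, this holds by right-continuity. If $X_\tau\ge c_2$, then $X_{\tau-}\le c_2$, and so
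\[
Q_\tau\ge D(X_\tau-X_{\tau-})\ge D(X_\tau-c_2)\ge\delta(X_\tau).
\]
The case $X_\tau\le c_1$ is symmetric. Thus $N^c_\tau\ge0$, and by \eqref{eq:a},
\[
(Q_1-K)^+-\Lambda(X_1)\ge Q_1-\delta(X_1)\ge N_1^c\ge N^c_1-N^c_\tau .
\]
In view of \eqref{eq:N}, this is \eqref{eq:pathwise}.

For a model, the last difference has mean zero on $\{\tau\le1\}$, since $c$ takes two values and is known at time $\tau$. Finally, $\e[(Q_1-K)^+]\ge v(\mu)-K$ by \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
All realised variances have the same mean. By Theorem~\ref{thm:main}, it therefore suffices to show that $\int(g_*-K)^+\,d\mu\le L(K)$ for $K>0$. If $g_*-K$ does not change sign, the left-hand side is $(v(\mu)-K)^+$, and we are done.

Otherwise, by Lemma~\ref{lem:iron}, there is $y_2>y_*$ with $g(y_2)=K$. Then $c_2=b(y_2)\ge x_0$, so the pair $(-\infty,y_2)$ is feasible. Since $g_*$ is non-decreasing, \eqref{eq:AY} gives
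\[
\int(g_*-K)^+\,d\mu=\int_{(y_2,\infty)}(g-K)\,d\mu=\int_{(y_2,\infty)}\big(D(x-c_2)-K\big)\,\mu(dx)=\int\Lambda\,d\mu .\qedhere
\]
\end{proof}

\section{Proofs for general laws}\label{app:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
For $y>y_0$, log-convexity implies that the law of $X_1-y$ given $X_1>y$ increases with $y$ in likelihood ratio order. Its centre is $b(y)-y$. So $g$ is continuous and non-decreasing on $(y_0,\infty)$. The mirror statement holds for the analogous function $\hat g$ of the left tail.

After increasing $y_0$, we can find $\theta_\pm\in[0,1]$ such that
\[
\mu_+:=\mu|_{(y_0,\infty)}+\theta_+\mu|_{[-y_0,x_0)},\qquad
\mu_-:=\mu|_{(-\infty,-y_0)}+\theta_-\mu|_{(x_0,y_0]}
\]
both have centre $x_0$. The remainder $\mu-\mu_+-\mu_-$ is carried by $[-y_0,y_0]$, and has centre $x_0$ unless it vanishes.

Choose one of the three parts at time $0$, with probability equal to its mass. Embed $\mu_+$ by the upward model, $\mu_-$ by the downward model, and the remainder by one jump from $x_0$. On $\{|X_1|\le y_0\}$ the realised variance is bounded by a constant $K_1$, which we take larger than $g(y_0)$ and $\hat g(-y_0)$. On the two tails it equals $g(X_1)$ and $\hat g(X_1)$.

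For $K\ge K_1$, choose $y_1<-y_0$ and $y_2>y_0$ with $\hat g(y_1)=g(y_2)=K$. If one of these equations has no solution, take the corresponding point to be infinite. The pair is feasible, and \eqref{eq:AY} and its mirror image give $\e[(Q_1-K)^+]=\int\Lambda\,d\mu\le L(K)$. The reverse inequality is Lemma~\ref{lem:pathwise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
We may take $x_0=0$. Let $Y\sim\mu$ and $s=\sqrt K$. The model jumps at time $\frac12$ to $\e[Y\mid\operatorname{sign}Y]$. It then runs the upward model on $\{Y>0\}$ and the downward model on $\{Y<0\}$. Every pair $y_1\le0\le y_2$ is feasible. By symmetry, it suffices to find $y\in[0,\infty]$ such that
\begin{equation}\label{eq:goal}
\e\big[(Q_1^\circ-8K)^+\1_{\{Y>0\}}\big]\le2\,\e\big[\big((Y-y)^2-2s(Y-y)\big)\1_{\{Y>y\}}\big].
\end{equation}

We work conditionally on $Y>0$, with the notation $U,F^{-1},B$ of the upward model. Put $\beta:=B(0)$ and $R(u):=B(u)-F^{-1}(u)$. Then $Q_1^\circ=\beta^2+R(U)^2$. By \eqref{eq:mean},
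\[
\e[R(U)^2\mid U>u]=\operatorname{Var}(Y\mid U>u).
\]

If $\beta>2s$, take $y=0$. Then \eqref{eq:goal} follows from
\[
\e[(Q_1^\circ-8K)^+]\le\operatorname{Var}(Y)+(\beta^2-8s^2)^+\le2\big(\operatorname{Var}(Y)+\beta^2-2s\beta\big).
\]

If $\beta\le2s$, let $u_1:=\inf\{u:R(u)>2s\}$. When this set is empty we have $Q_1^\circ\le8K$, and we take $y=\infty$. Otherwise take $y:=F^{-1}(u_1)$. Then
\[
(Q_1^\circ-8K)^+\le R(U)^2\1_{\{U\ge u_1\}}.
\]
Given $U>u_1$, the variable $Z:=Y-y$ is non-negative, and its mean is $R(u_1)\ge2s$ by right-continuity. Hence
\[
\e[Z^2-2sZ\mid U>u_1]\ge\operatorname{Var}(Y\mid U>u_1).
\]
Since $\{Y>y\}\subset\{U>u_1\}$, and $Z=0$ on the rest of $\{U>u_1\}$, this proves \eqref{eq:goal}.

The last assertion follows from $2L(K)\le\e[(8Q_1-8K)^+]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(iii)]
{\bf 1.} One model jumps to $\pm\frac32$ and then to its terminal value. It has $Q_1\ge\frac94+\frac14=\frac52$.

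A second model chooses a direction with equal probabilities. If the direction is upward, it proceeds in three stages.
\begin{itemize}
\item It drifts from $0$ to $3$, compensated by a jump to $-1$. It reaches $3$ with probability $\frac14$.
\item It drifts from $3$ to $5$, compensated by a jump to $1$. It reaches $5$ with conditional probability $\frac12$.
\item From $5$ it jumps to $1$ or $9$.
\end{itemize}
It stops after its first jump, and the downward direction is symmetric. The terminal law is $\mu$, and $Q_1\le16$.

A least element in convex order would therefore satisfy $\frac52\le Q_1\le16$ a.s. We show that no model does.

{\bf 2.} Suppose that $Q_1\le16$. Then $N_1^5=Q_1-(X_1-5)^2\le0$, so the martingale $N^5$ is non-positive. At the first time $T$ at which $X\ge5$, we have $N^5_T\ge Q_{T-}$. Hence $Q_{T-}=0$ on $\{T\le1\}$. The same holds at the first time at which $X\le-5$.

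Let $\sigma:=\inf\{t:Q_t>0\}$ and $\sigma':=\inf\{t:|X_t|\ge\frac12\}\le1$. The event $E:=\{\sigma\le\sigma'\}$ has positive probability, since otherwise $\frac14\le\e[X_{\sigma'}^2]=\e[Q_{\sigma'}]=0$.

On $E$ we have $|X_{\sigma-}|\le\frac12$ and $|X_\sigma-X_{\sigma-}|\le4$, so $|X_\sigma|<5$. By the first paragraph of this step, $X$ then never leaves $(-5,5)$. Thus $|X_1|=1$ on $E$, and consequently $|X_\sigma|\le1$ there. It follows that, on $E$,
\[
\e[Q_1\mid\mathcal F_\sigma]=(X_\sigma-X_{\sigma-})^2+1-X_\sigma^2\le\big(1+|X_{\sigma-}|\big)^2\le\tfrac94 .
\]
Therefore $\p[Q_1<\frac52]>0$.
\end{proof}

\end{document}
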